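\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\begin{document}
\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\Rea{\operatorname{Re}}
\title{Zeros of polynomials with positive coefficients:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergweiler and Eremenko on the
limit distributions of zeros of polynomials with positive coefficients.
It uses neither De Angelis's theorem nor the sweeping of measures.
\smallskip

MSC Primary: 30C15, 26C10, secondary: 31A05.
\smallskip

Keywords: positive coefficients, empirical measure, logarithmic
potential, theta function.
\end{abstract}

\section{Introduction and results}

How can the zeros of a polynomial of large degree be distributed if all
its coefficients are positive? Ghosh and Zeitouni met this question in
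their work on random polynomials \cite{GZ}, and Bergweiler and Eremenko
\cite{BE} answered it. Our purpose is to prove their theorem in a
simpler way.

The \emph{empirical measure} of a polynomial $P$ of degree $d\geq1$ is
$\mu[P]=d^{-1}\sum\delta_\zeta$, the sum being taken over the zeros of
$P$ with multiplicity. As in \cite{BE}, weak convergence of measures is
tested on continuous functions with compact support, so mass may escape
to infinity. We call a measure \emph{symmetric} if it is invariant under
complex conjugation. The \emph{potential} of a finite positive measure
$\mu$ is the subharmonic function
\begin{equation}\label{potential}
u(z)=\int K(z,\zeta)\,d\mu(\zeta),\qquad
K(z,\zeta)=\log|z-\zeta|-\log^+|\zeta|.
\end{equation}

\noindent
{\bf Theorem 1} (Bergweiler and Eremenko). {\em A positive measure $\mu$
on $\C$ is a weak limit of empirical measures of polynomials with positive
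coefficients if and only if it is symmetric, $\mu(\C)\leq1$, and its
potential satisfies
\begin{equation}\label{main}
u(z)\leq u(|z|),\quad z\in\C.
\end{equation}}

Here ``positive'' may be read in either sense: we prove necessity for
non-negative coefficients, and the polynomials we construct have strictly
positive ones. For the consequences of \eqref{main} for the angular
distribution of $\mu$, including Obrechkoff's inequality, see
\cite{BE,EF}.

The only earlier proof known to us is that of \cite{BE}. It rests on a
result of De Angelis \cite{DA}, which we quote for comparison only.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em Suppose that the real polynomial
$f(z)=a_0+\dots+a_dz^d$ has $a_0,a_1,a_{d-1},a_d>0$, and that
$|f(z)|<f(|z|)$ for $z\notin[0,\infty)$. Then every sufficiently high
power of $f$ has strictly positive coefficients.}
\vspace{.1in}

The proofs of Theorem A in \cite{DA,BES}, and of its extension by Michelen
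and Sahasrabudhe \cite{MS}, use the saddle point method, with extra work
for the coefficients near the two ends. To reach the hypotheses of
Theorem~A, Bergweiler and Eremenko modify $u$ six times. They sweep the
measure out of a sector, move it away from $0$ and $\infty$, and then check
that the strict inequality survives discretization, treating small,
intermediate and large $|z|$ separately.

We dispense with Theorem A and with this preparation, apart from one
elementary perturbation of $u$. The measure may then be discretized in any
symmetric way, which gives a real polynomial $P$. The main observation is
that each coefficient of
$$F(z)=\frac1{2\pi}\int_{-\varepsilon}^{\varepsilon}
P(ze^{i\theta})P(ze^{-i\theta})\,d\theta$$
is the square of a real number, up to a small error. Multiplying $F$ by a
theta series makes the coefficients positive, because in each of them one
positive term outweighs all negative terms together. No asymptotic
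evaluation of an oscillatory integral is needed, and the end coefficients
need no separate treatment.

Several devices are borrowed. The use of potentials, the addition of a
small multiple of $\log|1+z|$, and the maximum over small rotations occur
in \cite{BE}. The definition of $F$ was suggested by the positivity of the
marginals of the Wigner distribution \cite{W}. Producing positive
coefficients with a multiplier goes back to Poincar\'e \cite{Poi} and
P\'olya \cite{Pol}. Locating the maximal term of a series by convexity is
classical (compare \cite{E}), and our choice of radius in Step~3 is the one
familiar from the saddle point method. The averaging over a parameter in
Step~5 is a standard tool of value distribution theory.

\section{Proof of Theorem 1}

For a subharmonic function $u\not\equiv-\infty$ in the plane, write
$$B(r,u)=\max_{|z|\leq r}u(z)=\max_{|z|=r}u(z),\quad r>0.$$
By the three circles theorem this is a convex, hence continuous, function
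of $\log r$. Condition \eqref{main} says that $B(r,u)=u(r)$.

If measures $\mu_n$ of mass at most $1$ converge weakly to $\mu$, then their
potentials $u_n$ and $u$ have the following standard properties (see the
Appendix):
\begin{gather}
u_n\to u\quad\text{in }L^1_{\rm loc}(\C),\label{L1}\\
\limsup_{n\to\infty}\max_Eu_n\leq\max_Eu
\quad\text{for every compact set }E,\label{hartogs}\\
B(r,u_n)\to B(r,u)\quad\text{for every }r>0.\label{Bconv}
\end{gather}

\noindent
{\em Necessity.} Let $\mu_n\to\mu$ be empirical measures of polynomials
$f_n$ with non-negative coefficients. Symmetry and the bound on the mass
pass to the limit. The potential $u_n$ differs from
$(\log|f_n|)/\deg f_n$ by a constant, so $B(r,u_n)=u_n(r)$. Now
\eqref{Bconv}, and \eqref{hartogs} with $E=\{r\}$, give
$B(r,u)=\lim u_n(r)\leq u(r)$. This is \eqref{main}.
\vspace{.1in}

\noindent
{\em Sufficiency.} Let $\mu$ satisfy the conditions of the theorem. We
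approximate it by the zeros of a real polynomial $P$, and construct a
Laurent polynomial whose coefficients dominate those of $P^2$ although
its values are not much larger. Adding a suitable multiple of $P^2$ to it
will finish the proof.
\vspace{.1in}

\noindent
1. We may assume that
\begin{equation}\label{regular}
u(z)<u(|z|)\ \text{ for }z\notin[0,\infty),\qquad
\varphi(x):=u(e^x)\ \text{ is of class }C^1(\R).
\end{equation}
Indeed, for $0<\eta<1$ the function
$$\frac{1-\eta}{\eta}\int_0^\eta u(e^yz)\,dy+\eta\log|1+z|$$
has both properties: the first because $|1+z|<1+|z|$ off $[0,\infty)$, the
second because $u$ is continuous on $(0,\infty)$. Up to an additive
constant, it is the potential of the measure
$$\frac{1-\eta}{\eta}\int_0^\eta\mu^y\,dy+\eta\,\delta_{-1},$$
where $\mu^y$ is the image of $\mu$ under $\zeta\mapsto e^{-y}\zeta$. This
measure is symmetric, has mass at most $1$, and tends to $\mu$ as
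$\eta\to0$. The weak topology on measures of mass at most $1$ is
metrizable, so the set of limit measures is closed. This justifies
\eqref{regular}. Note that $\varphi(x)=B(e^x,u)$ is convex.

Choose symmetric measures $\mu_n\to\mu$ such that $n\mu_n$ is a sum of at
most $n$ unit point masses. (Approximate $\mu$ by finitely supported
symmetric measures of mass at most $1$, and round the masses down to
multiples of $1/n$.) The potential of $\mu_n$ has the form
$$u_n=\frac1n\log|P|,$$
where $P=P_n$ is a real polynomial of degree at most $n$.

Fix $\varepsilon\in(0,1)$ and put
$$N=2n,\qquad h=\lfloor\varepsilon N\rfloor,\qquad\tau=\varepsilon^3.$$
We usually omit the dependence on $n$ and $\varepsilon$. Asymptotic
notation refers to $n\to\infty$ with $\varepsilon$ fixed.
\vspace{.1in}

\noindent
2. We show that the negative coefficients of the real polynomial
$$F(z)=\frac1{2\pi}\int_{-\varepsilon}^{\varepsilon}
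P(ze^{i\theta})P(ze^{-i\theta})\,d\theta=\sum_{l=0}^Nc_lz^l$$
are small. For $r>0$ put
$$M=M(r)=\max_{|z|=r}|P(z)|,\qquad
m=\max_{\varepsilon\leq|\theta|\leq\pi}|P(re^{i\theta})|.$$
With $g(\alpha)=P(re^{i\alpha})e^{-il\alpha/2}$, $\alpha\in\R$, Cauchy's
formula reads
$$c_lr^l=\frac1{4\pi^2}\int_{-\pi}^{\pi}\int_{-\varepsilon}^{\varepsilon}
g(t+\theta)g(t-\theta)\,d\theta\,dt.$$
In the variables $t\pm\theta$, the integral over the square
$|t|+|\theta|\leq\varepsilon$ becomes
$$\frac12\left(\int_{-\varepsilon}^{\varepsilon}g(\alpha)\,d\alpha\right)^2.$$
This is non-negative, since $g(-\alpha)=\overline{g(\alpha)}$. Outside the
square, one of the numbers $|t\pm\theta|$ equals
$|t|+|\theta|\in(\varepsilon,\pi+\varepsilon]
\subset(\varepsilon,2\pi-\varepsilon)$, so the integrand has modulus at
most $mM$. Hence
\begin{equation}\label{coeff}
-mM\leq c_lr^l\leq M^2.
\end{equation}
Moreover, by Parseval's identity and the Cauchy--Schwarz inequality,
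\begin{equation}\label{sum}
\sum_{l=0}^Nc_lr^l
=\frac1{2\pi}\int_{-\varepsilon}^{\varepsilon}|P(re^{i\theta})|^2d\theta
\geq\frac1{2\pi}\int_{-\pi}^{\pi}|P(re^{i\theta})|^2d\theta-m^2
\geq\frac{M^2}{n+1}-m^2.
\end{equation}

Now fix $r=e^x$. By \eqref{Bconv} we have $M^2=e^{N\varphi(x)+o(N)}$. The
upper semicontinuous function $u$ attains its maximum on the arc
$\{re^{i\theta}\colon\varepsilon\leq|\theta|\leq\pi\}$, and this maximum is
less than $\varphi(x)$ by \eqref{regular}. So \eqref{hartogs} shows that
$m/M$ is exponentially small in $N$. Thus \eqref{coeff} and \eqref{sum}
give, for each fixed $x\in\R$ and all large $n$,
\begin{equation}\label{almost}
\max_lc_le^{lx}=e^{N\varphi(x)+o(N)},\qquad
\min_lc_le^{lx}\geq-e^{N(\varphi(x)-\gamma)},
\end{equation}
with some $\gamma=\gamma(x,\varepsilon)>0$. No uniformity in $x$ will be
needed.
\vspace{.1in}

\noindent
3. For $z\neq0$ put
$$\Theta(z)=\sum_{j\in\Z}e^{-j^2/(2\tau N)}z^j,\qquad
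\Theta(z)F(z)=\sum_{k\in\Z}d_kz^k,\qquad
P(z)^2=\sum_{k\in\Z}p_kz^k,$$
so that $p_k=0$ unless $0\leq k\leq N$. We claim that for all large $n$
\begin{equation}\label{dominate}
e^{\varepsilon N}d_k>|p_k|,\qquad -h\leq k\leq N+h.
\end{equation}

Suppose not, and pass to a subsequence along which \eqref{dominate} fails
at an index $k=k(n)$ with $k/N\to s\in\R$. Since $\varphi'$ is continuous
and non-decreasing, there is an $x\in\R$ with
$$\varphi'(x)+\tau x=s.$$
Completing the square, we obtain
\begin{equation}\label{gauss}
d_ke^{kx}=e^{\tau Nx^2/2}\sum_{l=0}^Nc_le^{lx}
\exp\left(-\frac{(k-l-\tau Nx)^2}{2\tau N}\right).
\end{equation}
Let $\nu=\nu(n)$ be an index $l$ for which $c_le^{lx}$ is largest. The
first relation in \eqref{almost}, used at $x$ and at any fixed $y\in\R$,
gives
$$\varphi(x)+\frac\nu N(y-x)\leq\varphi(y)+o(1).$$
Every limit point of $\nu/N\in[0,1]$ is therefore the slope of a supporting
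line of $\varphi$ at $x$. So $\nu/N\to\varphi'(x)$, that is,
$k-\nu-\tau Nx=o(N)$. The last factor in \eqref{gauss} is thus $e^{-o(N)}$
for $l=\nu$, and it lies in $(0,1]$ for every $l$. By \eqref{almost}, the
sum in \eqref{gauss} is at least
$$e^{N\varphi(x)+o(N)}-Ne^{N(\varphi(x)-\gamma)}=e^{N\varphi(x)+o(N)}.$$
The same lower bound holds for $d_ke^{kx}$. On the other hand, Cauchy's
inequality gives $|p_k|e^{kx}\leq M(e^x)^2=e^{N\varphi(x)+o(N)}$. Hence
$e^{\varepsilon N}d_k>|p_k|$ for large $n$, a contradiction.
\vspace{.1in}

\noindent
4. Next we estimate the truncated series
$$G(z)=\sum_{k=-h}^{N+h}d_kz^k$$
from above. Let $|z|=e^x$, and put
$$S=\sum_{j\in\Z}e^{-j^2/(4\tau N)+jx}
\leq\bigl(1+\sqrt{4\pi\tau N}\bigr)e^{\tau Nx^2}.$$
Here the sum of a Gaussian over $\Z$ was bounded by its maximum plus its
integral. Clearly $|\Theta(z)|\leq S$. Only the terms of $\Theta$ with
$|j|>\varepsilon N$ contribute to $\Theta F-G$, and for these
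$$\frac{j^2}{2\tau N}\geq\frac N{4\varepsilon}+\frac{j^2}{4\tau N}.$$
Together with \eqref{coeff}, this yields
$$|G(z)|\leq S\left(|F(z)|+(N+1)e^{-N/(4\varepsilon)}M(|z|)^2\right).$$
Also $|F(z)|\leq\max_{|\theta|\leq\varepsilon}|P(ze^{i\theta})|^2$. So the
function $v_n=N^{-1}\log|e^{\varepsilon N}G|$ satisfies
\begin{equation}\label{upper}
v_n(z)\leq T_\varepsilon u_n(z)+o(1)\quad\text{uniformly for }z\neq0,
\end{equation}
where
$$T_\varepsilon u(z)=\varepsilon+\varepsilon^3\log^2|z|+
\max\left\{\max_{|\theta|\leq\varepsilon}u(ze^{i\theta}),\
B(|z|,u)-\frac1{4\varepsilon}\right\}.$$

Let $D$ be a disc $|z|\leq R$, and let $\|\cdot\|$ be the norm of $L^1(D)$
with respect to area. By \eqref{hartogs}, \eqref{Bconv} and \eqref{upper},
we have $\limsup v_n\leq T_\varepsilon u$ and $v_n(z)\leq C+\log^2|z|$ in
$D\setminus\{0\}$, with $C$ independent of $n$. This majorant and $u$ are
integrable over $D$, so Fatou's lemma and \eqref{L1} give
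\begin{equation}\label{fatou}
\limsup_{n\to\infty}\|(v_n-u_n)^+\|
=\limsup_{n\to\infty}\|(v_n-u)^+\|\leq\|T_\varepsilon u-u\|.
\end{equation}
As $\varepsilon$ decreases to $0$, the integrable functions
$T_\varepsilon u$ decrease to $u$ in $D\setminus\{0\}$, because $u$ is upper
semicontinuous. Hence $\|T_\varepsilon u-u\|\to0$.
\vspace{.1in}

\noindent
5. By \eqref{dominate}, for large $n$ and every $t\in[0,1]$,
$$Q_t(z)=z^h\left(e^{\varepsilon N}G(z)+tP(z)^2\right)$$
is a polynomial of degree $N+2h$ with strictly positive coefficients. It
remains to choose $t$ so that the two summands do not cancel too much. For
every $w\in\C$,
\begin{equation}\label{average}
\int_0^1\bigl|\log|w+t|\bigr|\,dt\leq\log^+|w|+3.
\end{equation}
Indeed, the positive part of $\log|w+t|$ is at most $\log^+|w|+\log2$, and
the negative part is at most $\log^+(1/|\Rea w+t|)$, whose integral over
$\R$ is $2$.

Take $w=e^{\varepsilon N}G(z)/P(z)^2$. Except at finitely many points $z$,
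$$\frac{\log|Q_t|}N-u_n=\frac hN\log|z|+\frac{\log|w+t|}N,\qquad
\frac{\log^+|w|}N=(v_n-u_n)^+.$$
Integrating \eqref{average} over $D$ and using Fubini's theorem, we find
$t=t(n)\in[0,1]$ for which $Q=Q_t$ satisfies
$$\left\|\frac{\log|Q|}N-u_n\right\|\leq
\varepsilon\bigl\|\log|z|\bigr\|+\|(v_n-u_n)^+\|+\frac{3\pi R^2}N.$$
By \eqref{L1} and \eqref{fatou},
$$\limsup_{n\to\infty}\left\|\frac{\log|Q|}N-u\right\|\leq
\varepsilon\bigl\|\log|z|\bigr\|+\|T_\varepsilon u-u\|,$$
and the right side tends to $0$ with $\varepsilon$.

For $R=1,2,\dots$, choose first $\varepsilon<1/R$ and then $n$ so that
$\|N^{-1}\log|Q|-u\|<1/R$. We obtain polynomials $Q^{(R)}$ with strictly
positive coefficients and integers $N_R$ such that
$$\frac{\log|Q^{(R)}|}{N_R}\to u\ \text{ in }L^1_{\rm loc}(\C),\qquad
\frac{\deg Q^{(R)}}{N_R}\to1.$$
Applying $(2\pi)^{-1}\Delta$, we see that $\mu[Q^{(R)}]\to\mu$ as
distributions. Since the masses are bounded by $1$, the convergence is
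also weak. Theorem~1 is proved.\qed

\section*{Appendix: Convergence of potentials}

We derive \eqref{L1}--\eqref{Bconv} from the following textbook result
\cite[Theorem 3.2.13]{H}, which is also used in \cite{BE}.
\vspace{.1in}

\noindent
{\bf Theorem B.} {\em Let $u_n$ and $u$ be subharmonic in $\C$ and not
identically $-\infty$, and let $u_n\to u$ as distributions. Then $u_n\to u$
in $L^1_{\rm loc}(\C)$, and $\limsup\max_Eu_n\leq\max_Eu$ for every compact
set $E$.}
\vspace{.1in}

Let $\mu_n\to\mu$ weakly, with $\mu_n(\C)\leq1$. We check the hypothesis of
Theorem~B for the potentials by the usual argument, as in \cite{BE}. Let
$\chi$ be a smooth function with compact support, and let $dA$ denote area.
The function
$$L(\zeta)=\int\chi(z)K(z,\zeta)\,dA(z)$$
is continuous. It tends to $0$ at infinity, since
$K(z,\zeta)=\log|1-z/\zeta|$ for $|\zeta|>1$. So it is a uniform limit of
continuous functions with compact support. As the masses are bounded,
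$$\int\chi u_n\,dA=\int L\,d\mu_n\to\int L\,d\mu=\int\chi u\,dA.$$
Theorem B now gives \eqref{L1} and \eqref{hartogs}, and in particular
$\limsup B(r,u_n)\leq B(r,u)$.

For the opposite inequality, let $|z|<r$, and let $V\subset\{|\zeta|<r\}$
be a disc with center $z$. The sub-mean value property and \eqref{L1} give
$$u(z)\leq\frac1{A(V)}\int_Vu\,dA
=\lim_{n\to\infty}\frac1{A(V)}\int_Vu_n\,dA
\leq\liminf_{n\to\infty}B(r,u_n).$$
Thus $B(\rho,u)\leq\liminf B(r,u_n)$ for all $\rho<r$. Letting $\rho\to r$
proves \eqref{Bconv}.

\begin{thebibliography}{99}
\bibitem{BE} W. Bergweiler and A. Eremenko, Distribution of zeros of
polynomials with positive coefficients, Ann. Acad. Sci. Fenn. Math. 40
(2015), 375--383.

\bibitem{BES} W. Bergweiler, A. Eremenko and A. Sokal, Roots of polynomials
with positive coefficients, preprint, 2014 (a preliminary version of
\cite{BE}).

\bibitem{DA} V. De Angelis, Asymptotic expansions and positivity of
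coefficients for large powers of analytic functions, Int. J. Math. Math.
Sci. 2003, no.~16, 1003--1025.

\bibitem{E} A. Eremenko, Zeros and coefficients, preprint, 2015.

\bibitem{EF} A. Eremenko and A. Fryntov, Remarks on the Obrechkoff
inequality, preprint, 2015.

\bibitem{GZ} S. Ghosh and O. Zeitouni, Large deviations for zeros of random
polynomials with i.i.d.\ exponential coefficients, arXiv:1312.6195.

\bibitem{H} L. H\"ormander, Notions of convexity, Birkh\"auser, Boston,
1994.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, A characterization of
polynomials whose high powers have non-negative coefficients, Discrete
Anal. 2020, Paper No.~20.

\bibitem{Poi} H. Poincar\'e, Sur les \'equations alg\'ebriques, C. R. Acad.
Sci. Paris 97 (1883), 1418--1419.

\bibitem{Pol} G. P\'olya, \"Uber positive Darstellung von Polynomen,
Vierteljschr. Naturforsch. Ges. Z\"urich 73 (1928), 141--145.

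\bibitem{W} E. Wigner, On the quantum correction for thermodynamic
equilibrium, Phys. Rev. 40 (1932), 749--759.
\end{thebibliography}

\end{document}
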